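# Dynamical Poincaré Symmetry in Fluids with Vorticity: Realization and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irrotational Chaplygin gas in $d$ dimensions is invariant under the Poincaré group of $(d+1,1)$ dimensions, which acts by field-dependent diffeomorphisms. We extend this symmetry to fluids with temperature and unrestricted vorticity. It is present in Landau's two-fluid equations for a family of equations of state containing an arbitrary function. The cold Chaplygin gas belongs to the family, and so does the Chaplygin gas heated by its own phonons. For $d\ge2$ we prove a converse, without assuming that the transformations are local or canonical. If the Lorentz group acts merely on the linear waves about uniform states near a stable state of rest, then a two-fluid model belongs to our family, and an irrotational one-fluid model is the Chaplygin gas. Euler's equations with vorticity and nonzero sound speed admit no such action.

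## I. Introduction

A dynamical symmetry is usually fragile. The Runge–Lenz vector, for instance, is lost under almost any change in the $1/r$ potential. When such a symmetry is found, one therefore wants to know how far the system can be modified without destroying it.

Bazeia and Jackiw [1], following Refs. [2,3], showed that a Galileo-invariant fluid with potential $g/\rho$, the Chaplygin gas, carries a nonlinear action of the Poincaré group in one higher dimension. The transformed coordinates depend on the velocity potential, so the construction is confined to cold, vortex-free flow.

In this paper we remove that restriction and determine how far it can be removed. We show that the symmetry is compatible with entropy and arbitrary vorticity when these are carried by a second velocity, as in a superfluid at nonzero temperature (Theorem 1). We then show that nothing else is possible within the standard one-fluid and two-fluid models, even if the transformations are nonlocal (Theorem 2). In particular, for the two-fluid equations a symmetry of the linear waves already forces the full nonlinear symmetry.

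## II. Dynamical Models

All fields are smooth functions of $t$ and $\mathbf r\in\mathbb R^d$. We consider three kinds of fluid.

The first is the irrotational fluid
$$
L=\int d^dr\,\Big(\theta\dot\rho-\tfrac12\rho(\nabla\theta)^2-V(\rho)-\tfrac12\lambda(\rho)(\nabla\rho)^2\Big).\tag{1}
$$
The Schrödinger theory has $\lambda=1/4\rho$. The Chaplygin gas has $\lambda=0$ and $V=g/\rho$. When $\lambda=0$, the chemical potential is $\mu=V'(\rho)$.

The second is Euler's fluid, with entropy density $s$, pressure $p(\rho,s)$ and unrestricted vorticity:
$$
\dot\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad \dot s+\nabla\cdot(s\mathbf v)=0,\qquad \dot{\mathbf v}+\mathbf v\cdot\nabla\mathbf v=-\nabla p/\rho .\tag{2}
$$
In the isentropic case $s$ is omitted. A phase must be adjoined so that the total mass generates a nontrivial transformation. The usual choice is the Clebsch potential, which obeys
$$
\dot\theta+\mathbf v\cdot\nabla\theta=\tfrac12v^2-\mu .\tag{3}
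$$

The third is Landau's two-fluid model [4]. Its fields are $\theta$, $\mu$, the temperature $T$ and the normal velocity $\mathbf v_n$. We write $\mathbf v_s=\nabla\theta$ and $\mathbf w=\mathbf v_n-\mathbf v_s$. The equation of state $p(\mu,T,w^2)$ defines the densities through
$$
dp=\rho\,d\mu+s\,dT+\rho_n\,\mathbf w\cdot d\mathbf w,\qquad \rho_s=\rho-\rho_n .\tag{4}
$$
With $\mathbf j=\rho_s\mathbf v_s+\rho_n\mathbf v_n$, the equations of motion are
$$
\dot\theta+\tfrac12v_s^2+\mu=0,\tag{5a}
$$
$$
\dot\rho+\nabla\cdot\mathbf j=0,\tag{5b}
$$
$$
\dot s+\nabla\cdot(s\mathbf v_n)=0,\tag{5c}
$$
$$
\partial_t j^i+\partial_k\big(\rho_sv_s^iv_s^k+\rho_nv_n^iv_n^k+p\,\delta^{ik}\big)=0 .\tag{5d}
$$
The curl of $\mathbf v_n$ is unrestricted. Adding constants to $p$ or $T$ leaves (5) unchanged.

We need a second form of (5d). Let $U_s=\partial_t+\mathbf v_s\cdot\nabla$ and $U_n=\partial_t+\mathbf v_n\cdot\nabla$, and define a vector $\mathbf A$ and a one-form $\pi$ by
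$$
s\mathbf A=\rho_n\mathbf w,\qquad \pi=-(T+\mathbf v_n\cdot\mathbf A)\,dt+\mathbf A\cdot d\mathbf r .\tag{6}
$$
Then $\mathbf j=\rho\mathbf v_s+s\mathbf A$, and the stress in (5d) is $v_s^ij^k+sA^iv_n^k+p\delta^{ik}$. By (4) and (5a)–(5c), the left side of (5d) reduces to
$$
s\big(\dot A^i+\mathbf v_n\cdot\nabla A^i+A^k\partial_iv_n^k+\partial_iT\big).\tag{7}
$$
Since $\pi(U_n)=-T$, the bracket is the spatial part of $\iota_{U_n}d\pi$. The time component is determined by the spatial part, because $\iota_{U_n}\iota_{U_n}d\pi=0$. Thus (5d) may be replaced by Kelvin's theorem,
$$
s\,\iota_{U_n}d\pi=0 .\tag{8}
$$
Furthermore (4), (5a) and (6) give
$$
dp=-\rho\,d\dot\theta-\mathbf j\cdot d\mathbf v_s-s\,d\pi_t-s\,\mathbf v_n\cdot d\mathbf A .\tag{9}
$$
So the mass and entropy currents are minus the derivatives of the pressure with respect to $d\theta$ and $\pi$. This is the basis of the variational principle of Ref. [5].

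## III. Obvious Symmetries of the Models

All three models are invariant under the extended Galileo group. For the two-fluid model, with any equation of state, the generators are as follows [4].

- *Time and space translations:* $H=\int d^dr\,\mathcal E$ and $\mathbf P=\int d^dr\,\mathbf j$, where
$$
\mathcal E=\tfrac12\rho v_s^2+\rho_n\mathbf w\cdot\mathbf v_s+\mu\rho+Ts+\rho_nw^2-p .\tag{10}
$$
- *Rotations:* $J^{ik}=\int d^dr\,(r^ij^k-r^kj^i)$.
- *Shifts of $\theta$:* $N=\int d^dr\,\rho$.
- *Boosts:* $\mathbf B=t\mathbf P-\int d^dr\,\mathbf r\rho$. A boost with velocity $\mathbf a$ acts by
$$
\mathbf r\to\mathbf r+\mathbf at,\qquad \theta\to\theta+\mathbf a\cdot\mathbf r+\tfrac12a^2t .\tag{11}
$$

Replacing $H$ by $H+\text{const}\cdot N$ shifts $\mu$ by a constant. We regard a choice of $H$, and hence of the zero of $\mu$, as part of the model.

## IV. Connection with Poincaré Symmetry

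Treat $X^M=(t,\mathbf r,\theta)$ as coordinates on a Minkowski space with metric
$$
d\mathbf r^2-2\,dt\,d\theta .\tag{12}
$$
The transformations of Sec. III are then isometries, and $H,\mathbf P,N$ generate all the translations. A configuration $\theta(t,\mathbf r)$ is a hypersurface. By (5a), its induced metric is
$$
h=-c^2dt^2+(d\mathbf r-\mathbf v_s\,dt)^2,\qquad c^2\equiv-2\mu .\tag{13}
$$
For $\mu<0$ this metric is Lorentzian, with $\sqrt{-h}=c$ and $h^{-1}=\sum_i\partial_i\otimes\partial_i-c^{-2}U_s\otimes U_s$.

The rest of the connected Poincaré group is generated by time rescalings and "antiboosts":
$$
\tilde t=e^{\delta}t,\qquad\tilde{\mathbf r}=\mathbf r,\qquad\tilde\theta=e^{-\delta}\theta,\tag{14a}
$$
$$
\tilde t=t+\mathbf b\cdot\mathbf r+\tfrac12b^2\theta,\qquad\tilde{\mathbf r}=\mathbf r+\mathbf b\,\theta,\qquad\tilde\theta=\theta .\tag{14b}
$$
Restricted to the hypersurface, (14b) is the field-dependent diffeomorphism of Ref. [1], written as a push-forward. The corresponding charges are
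$$
D=\int d^dr\,(t\mathcal E-\theta\rho),\qquad \mathbf G=\int d^dr\,(\mathbf r\,\mathcal E-\theta\,\mathbf j).\tag{15}
$$

This geometric picture is due to Refs. [6,7]. The Chaplygin action is the area of the hypersurface, which explains its invariance. For the prescribed transformations (14), the potential $g/\rho$ is singled out in Ref. [7]. A classification of zeroth-order conservation laws of isentropic flow likewise finds the extra laws only for potential Chaplygin flow [8]. Related classifications of single-field theories, by their symmetry algebras or soft limits, appear in Ref. [9]. Vorticity has been included with Grassmann-valued Clebsch potentials, by descent from the supermembrane [10].

Ordinary vorticity is a different matter. Ref. [11] states, on the basis of a constrained lift to the space (12), that the symmetry extends to rotational Chaplygin flow. However, for that gas (3) reads $\mathcal E=\rho(\dot\theta+\mathbf v\cdot\nabla\theta)$, and (2) then gives
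$$
\partial_t\big(r^i\mathcal E-\theta\rho v^i\big)+\partial_k\big[r^i(\mathcal E+p)v^k-\theta(\rho v^iv^k+p\delta^{ik})\big]=p\,(v^i-\partial_i\theta).\tag{16}
$$
The right side has nonzero integral for initial data with $\theta=0$, constant $\rho$, and compactly supported $\mathbf v$ with $\int\mathbf v\ne0$. So $\mathbf G$ is not conserved. In Sec. VI we show that changing the transformation law does not help.

## V. Additional Symmetries

With two velocities, the symmetry survives vorticity.

**Theorem 1.** *Let $F$ be any smooth function. In the domain $\mu<0$, $|\mathbf w|<c$, take the equation of state*
$$
p=c\,F(\tau),\qquad \tau=\frac{T}{\sqrt{c^2-w^2}},\qquad c=\sqrt{-2\mu}.\tag{17}
$$
*Then the connected Poincaré group of (12) maps solutions of (5) to solutions, wherever the transformed hypersurface is a graph over $(t,\mathbf r)$. The densities of the charges (15) obey continuity equations. Under the antiboost (14b), the fields at $(\tilde t,\tilde{\mathbf r})$ are given in terms of those at $(t,\mathbf r)$ by*
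$$
\tilde{\mathbf v}_s=\frac{\mathbf v_s-\mathbf b\,\dot\theta}{J},\qquad \tilde c=\frac{c}{|J|},\qquad \tilde{\mathbf v}_n=\frac{\mathbf v_n+\mathbf b\,U_n\theta}{\gamma},\qquad\tilde T=\frac T\gamma,\tag{18a}
$$
$$
\tilde\rho_s=|J|\,\rho_s,\qquad\tilde\rho_n=\frac{\gamma^2}{|J|}\,\rho_n,\qquad\tilde s=\frac{\gamma}{|J|}\,s,\tag{18b}
$$
*where*
$$
J=1+\mathbf b\cdot\mathbf v_s-\tfrac12b^2\dot\theta,\qquad \gamma=1+\mathbf b\cdot\mathbf v_n+\tfrac12b^2\,U_n\theta .\tag{18c}
$$

For $F=-\sqrt{2g}$ the entropy and normal density vanish, $\rho=\sqrt{2g}/c$, and we recover the result of Ref. [1].

To prove the theorem, differentiate (17) according to (4):
$$
s=\frac{cF'}{\sqrt{c^2-w^2}},\qquad\rho_n=\frac{c\,\tau F'}{c^2-w^2},\qquad\rho_s=-\frac Fc .\tag{19}
$$
Thus we may take $\mathbf A=T\mathbf w/(c^2-w^2)$ in (6). The vector $u=U_n/\sqrt{c^2-w^2}$ has norm $-1$ in the metric $h$. The one-form obtained by lowering its index is
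$$
u^\flat=\frac{-(c^2+\mathbf w\cdot\mathbf v_s)\,dt+\mathbf w\cdot d\mathbf r}{\sqrt{c^2-w^2}} .
$$
Let $\mathcal T^{\alpha\beta}$, with $\alpha,\beta$ running over $(t,\mathbf r)$, be the symmetric array formed by $\rho$, $\mathbf j$ and the stress in (5d). Substituting (19), we find
$$
sU_n=\sqrt{-h}\,F'u,\qquad \pi=\tau u^\flat,\qquad \mathcal T^{\alpha\beta}=\sqrt{-h}\,\big(Fh^{\alpha\beta}+\tau F'u^\alpha u^\beta\big).\tag{20}
$$
Therefore (5c) and (8) become equations intrinsic to the hypersurface,
$$
\nabla_\alpha(F'u^\alpha)=0,\qquad F'\,\iota_u\,d(\tau u^\flat)=0,\tag{21}
$$
where $\nabla_\alpha$ is the covariant derivative of $h$.

It remains to treat (5b). Since $u_\alpha\nabla^\beta(\tau u^\alpha)=-\nabla^\beta\tau$, we have the identity
$$
\nabla_\alpha\big(Fh^{\alpha\beta}+\tau F'u^\alpha u^\beta\big)=\tau u^\beta\,\nabla_\alpha(F'u^\alpha)+F'u_\alpha\big[\nabla^\alpha(\tau u^\beta)-\nabla^\beta(\tau u^\alpha)\big].\tag{22}
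$$
Its right side vanishes by (21). Gauss's formula $\nabla_\alpha\nabla_\beta X^M=\mathcal K_{\alpha\beta}n^M$, with unit normal $n$ and extrinsic curvature $\mathcal K$, then gives
$$
\partial_\alpha\big(\mathcal T^{\alpha\beta}\partial_\beta X^M\big)=\mathcal T^{\alpha\beta}\mathcal K_{\alpha\beta}\;n^M .\tag{23}
$$
For $M=t$, the left side is that of (5b). Also $n^t\neq0$, because the hypersurface is a graph. Hence, with (5a) defining $\mu$, the system (5) is equivalent to (21) together with
$$
\mathcal T^{\alpha\beta}\mathcal K_{\alpha\beta}=0 .\tag{24}
$$

Equations (21) and (24) involve only a hypersurface, a scalar $\tau$ and a unit tangent vector $u$. Every isometry of (12) therefore preserves them. The image is again timelike, with a future-pointing timelike $u$, so it again has $\mu<0$ and $|\mathbf w|<c$. This proves the invariance.

Next we derive (18). From (14b), $t=\tilde t-\mathbf b\cdot\tilde{\mathbf r}+\tfrac12b^2\theta$ and $\mathbf r=\tilde{\mathbf r}-\mathbf b\theta$. Inserting these in $d\theta=\dot\theta\,dt+\mathbf v_s\cdot d\mathbf r$ yields
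$$
J\,d\theta=\dot\theta\,d\tilde t+(\mathbf v_s-\mathbf b\dot\theta)\cdot d\tilde{\mathbf r}.
$$
This gives $\tilde{\mathbf v}_s$ and, through (5a), $\tilde c$. The factor $J$ is the Jacobian of $(t,\mathbf r)\mapsto(\tilde t,\tilde{\mathbf r})$.

Applying $U_n$ to (14b) gives $U_n\tilde t=\gamma$ and $U_n\tilde{\mathbf r}=\mathbf v_n+\mathbf b\,U_n\theta$, and hence $\tilde{\mathbf v}_n$. Here $\gamma>0$, since $2U_n\theta=c^2-w^2+v_n^2$. Invariance of $u$ requires $\sqrt{c^2-w^2}$ to be divided by $\gamma$. Invariance of $\tau$ then gives $\tilde T$, and (18b) follows from (19).

Finally, by (23) and (24), all the currents $\mathcal J^{M\alpha}=\mathcal T^{\alpha\beta}\partial_\beta X^M$ are conserved. Their densities are $\rho$, $\mathbf j$ and $\rho\dot\theta+\mathbf j\cdot\nabla\theta$. The last one equals (10), because (19) implies $\mu\rho+Ts+\rho_nw^2-p=\tfrac12\rho c^2$. Since $\mathcal T$ is symmetric, the currents $X^M\mathcal J^{L\alpha}-X^L\mathcal J^{M\alpha}$ are conserved too. Those with $L=\theta$ give $D$ and $\mathbf G$. This completes the proof. ∎

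The transformations are Noether symmetries. Introduce scalars $\psi,\xi_I,\eta^I$, with $I=1,\dots,d$, and the invariant action
$$
I=\int dt\,d^dr\,\sqrt{-h}\;F\Big(\sqrt{-h^{\alpha\beta}\pi_\alpha\pi_\beta}\,\Big),\qquad\pi=d\psi+\xi_I\,d\eta^I .\tag{25}
$$
For $s\ne0$ and $\tau>0$, Eq. (9) shows that its Euler–Lagrange equations are (5b), (5c) and $U_n\xi_I=U_n\eta^I=0$. The last of these imply (8). Conversely, every such solution arises locally in this way: take for $\eta^I$ the Lagrangian labels of the normal flow, and solve $U_n\psi=-T$.

Equations (21) and (24) are Carter's equations for a brane carrying a perfect fluid [12]. The new point is that, in the coordinates (12), they coincide exactly with Landau's Galilean equations.

The family (17) contains stable fluids. We call a two-fluid state with $\mathbf w=0$ *stable* if $s,\rho_n,\rho_s$ are positive and the Hessian of $p(\mu,T,0)$ is positive definite. For (17) we have $p_{TT}=F''/c$, and the Hessian determinant is $\rho F''/c^3$. So stability means
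$$
\tau>0,\qquad F<0,\qquad F'>0,\qquad F''>0 .
$$
The speeds of first and second sound follow from (24) and (21), respectively:
$$
c_1^2=c^2\rho_s/\rho,\qquad c_2^2=c^2F'/(\tau F'').
$$

A physical example is $F=-\sqrt{2g}+f_0\tau^{d+1}$, which is stable for $0<f_0\tau^{d+1}<\sqrt{2g}$. Its pressure is
$$
p=-\sqrt{2g}\,c+f_0\,\frac{T^{d+1}}{c^d}\Big(1-\frac{w^2}{c^2}\Big)^{-(d+1)/2}.\tag{26}
$$
The first term is the Chaplygin pressure. The second is Landau's pressure for a moving gas of phonons of speed $c$ [4], whose covariance in the acoustic metric is well known [13]. Thus the Chaplygin gas keeps its dynamical symmetry when heated.

If the first term is dropped, (25) is Weyl invariant. This gives an interacting model with the full conformal symmetry of (12), which among the one-fluid models of Ref. [7] occurs only in the free case. That model is not stable, since $\rho_n=-(d+1)\rho_s$ at rest.

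## VI. Absence of Other Realizations

We now prove the converse. Throughout this section $d\geq2$.

### A. What is assumed

A *uniform state* $\sigma$ is a solution in which $\theta$ is affine in $(t,\mathbf r)$ and all other fields are constant. Equivalently, it is fixed by a hyperplane $\Pi(\sigma)$ of translations, namely the one parallel to the graph of $\theta$. We identify $\Pi(\sigma)$ with $(t,\mathbf r)$-space by projection. The state is *at rest* if $\nabla\theta$ and all velocities vanish. Let $\Sigma(\sigma)\subset\Pi(\sigma)^*$ be the set of real covectors $K=-\omega\,dt+\mathbf k\cdot d\mathbf r$ for which the linearized equations have a plane-wave solution.

Suppose the Poincaré group acts on solutions in some manner, with the translations acting as usual. A Lorentz transformation $\Lambda$ conjugates the translation $\xi$ into $\Lambda\xi$. For $\Lambda$ near the identity, it must therefore send $\sigma$ to a uniform state with hyperplane $\Lambda\Pi(\sigma)$. If the action can be differentiated at $\sigma$, even formally, its derivative intertwines the translations of linear waves. We assume only these consequences.

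A *linearized realization* near a state of rest $\sigma_0$ consists of the following data, for $\sigma$ near $\sigma_0$ and $\Lambda$ near the identity.

1. A uniform state $\Lambda\sigma$, continuous in $(\Lambda,\sigma)$, with $1\sigma=\sigma$ and $\Pi(\Lambda\sigma)=\Lambda\Pi(\sigma)$.

2. A vector space $\mathcal V(\sigma)$ of linearized solutions, closed under differentiation, that contains all the modes in the following sense. The set $\Sigma(\sigma)$ is the common real zero set of the symbols $q(iK)$ of the constant-coefficient scalar operators $q(\partial)$ that annihilate $\mathcal V(\sigma)$.

3. A linear bijection $\Phi:\mathcal V(\sigma)\to\mathcal V(\Lambda\sigma)$ with
$$
\Phi\,\partial_\xi=\partial_{\Lambda\xi}\,\Phi\qquad\text{for all }\xi\in\Pi(\sigma).\tag{27}
$$

By Cramer's rule, the determinant of the linearized system annihilates every linearized solution. So condition 2 holds if $\mathcal V(\sigma)$ consists of all smooth solutions, or of finite sums of plane waves, or of wave packets. We do not require $\Phi$ to be local, bounded or canonical. Differentiating the transformations of Theorem 1 gives one example of such a realization.

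**Theorem 2.** *Let $d\ge2$, and suppose there is a linearized realization near a state of rest $\sigma_0$.*

*(a) For the model (1), assume either $\lambda>0$ at $\sigma_0$, or $\lambda\equiv0$ and $V''>0$ at $\sigma_0$. Then $\lambda\equiv0$ and $V=g/\rho+\mathrm{const}$ near $\sigma_0$.*

*(b) The model cannot be Euler's fluid (2) with a real, nonzero sound speed. This holds for every equation of state, and for every way of adjoining the phase and other potentials that leaves $\Sigma$ unchanged.*

*(c) For the two-fluid model, assume $\sigma_0$ is stable. Then $\mu<0$ at $\sigma_0$, and near $\sigma_0$ the pressure has the form (17), up to additive constants in $p$ and $T$.*

The proviso in (b) covers (3), together with any number of advected Clebsch variables, since these add only modes that move with the fluid. The theorem says nothing about actions that are singular at uniform states.

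The proof starts from the familiar fact that a representation of the Poincaré group has an invariant spectrum. By (27), an operator annihilates $\mathcal V(\sigma)$ exactly when its $\Lambda$-transform annihilates $\mathcal V(\Lambda\sigma)$. Condition 2 then gives
$$
\Sigma(\Lambda\sigma)=\Lambda\,\Sigma(\sigma).\tag{28}
$$
We shall also use the elementary fact that two indefinite quadratic forms with the same real zeros are proportional.

### B. One velocity

Let $\sigma$ be a state of rest near $\sigma_0$, with $\theta=at$, and let $\Lambda$ be a small antiboost with $\mathbf b\ne0$. On $\Pi(\sigma)$, Eq. (14b) reads
$$
\tilde t=(1+\tfrac12ab^2)\,t+\mathbf b\cdot\mathbf r,\qquad \tilde{\mathbf r}=\mathbf r+a\mathbf bt .
$$
So wave covectors are related by
$$
\omega=\ell\equiv(1+\tfrac12ab^2)\,\tilde\omega-a\,\mathbf b\cdot\tilde{\mathbf k},\qquad \mathbf k=\tilde{\mathbf k}-\tilde\omega\,\mathbf b .\tag{29}
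$$

**Proof of (a).** For a uniform state of (1) with velocity $\mathbf v$, the set $\Sigma$ is
$$
(\omega-\mathbf v\cdot\mathbf k)^2=\rho V''k^2+\rho\lambda k^4 .
$$
If $\lambda>0$, its only asymptotic direction is $\mathbf k=0$. By (29), $\Lambda$ sends this direction to $\tilde{\mathbf k}=\tilde\omega\mathbf b$, which contradicts (28).

Now let $\lambda\equiv0$, and put $c_s^2=\rho V''$. The image of $\Sigma(\sigma)$ is the cone
$$
\ell^2=c_s^2\,|\tilde{\mathbf k}-\tilde\omega\mathbf b|^2 .\tag{30}
$$
The velocity of $\Lambda\sigma$ is fixed by its hyperplane to be $\tilde{\mathbf v}=-a\mathbf b/(1-\frac12ab^2)$. By (28), the cone (30) must coincide with
$$
(\tilde\omega-\tilde{\mathbf v}\cdot\tilde{\mathbf k})^2=\tilde c_s^2\,\tilde k^2 .\tag{31}
$$
In both equations, compare the coefficient of $\tilde\omega\,\mathbf b\cdot\tilde{\mathbf k}$ with that of $\tilde\omega^2$. This gives $c_s^2-a=a+O(b^2)$. Since $a=-V'$, we obtain $\rho V''=-2V'$ for all densities near that of $\sigma_0$. Hence $V=g/\rho+\text{const}$.

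**Proof of (b).** Now $\Sigma$ is the union of the sound cone and the plane $\omega=\mathbf v\cdot\mathbf k$ of vortex modes. They meet only at the origin. The plane is the only hyperplane contained in $\Sigma$. So (28) requires $\tilde\omega-\tilde{\mathbf v}\cdot\tilde{\mathbf k}$ to be proportional to $\ell$, where $\tilde{\mathbf v}$ is the velocity of $\Lambda\sigma$. It also requires the cones (30) and (31) to coincide.

Fix the constant of proportionality between the two quadratic forms by evaluating them at $\tilde\omega=0$, $\tilde{\mathbf k}\perp\mathbf b$. It follows that
$$
|\tilde{\mathbf k}-\tilde\omega\mathbf b|^2-\tilde k^2=\tilde\omega\,\big(b^2\tilde\omega-2\,\mathbf b\cdot\tilde{\mathbf k}\big)
$$
is a multiple of $\ell^2$. But this expression is a product of two independent linear forms, so it has rank two. This is a contradiction.

### C. Two velocities

We prove (c) in four steps. Only states with $\mathbf v_s=0$ are needed as backgrounds.

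**Step 1: the dispersion relation.** Put
$$
\nu=s/\rho_n,\qquad Y=-\pi_t-\mathbf v_s\cdot\mathbf A=T+\mathbf w\cdot\mathbf A,\qquad Z=\tfrac12A^2,
$$
so that $\mathbf w=\nu\mathbf A$. Near $\sigma_0$ we may use $(\mu,Y,Z)$ in place of $(\mu,T,w^2)$. Writing $p=\Psi(\mu,Y,Z)$, Eq. (4) becomes
$$
d\Psi=\rho\,d\mu+s\,dY-s\nu\,dZ .\tag{32}
$$

For a plane wave, (8) gives $K(U_n)\,\delta\pi=\delta\pi(U_n)\,K$. There are two cases.

If $K(U_n)=0$, then (8), (5b) and (5c) impose three conditions on the $d+2$ amplitudes of $\theta$ and $\pi$. A nonzero solution always exists. These are the vortex modes.

Otherwise $\delta(d\theta)=\epsilon_1K$ and $\delta\pi=\epsilon_2K$. By (9), Eqs. (5b) and (5c) then say that $(\epsilon_1,\epsilon_2)$ is a null vector of the Hessian $\mathsf M$ of $p(d\theta+\epsilon_1K,\;\pi+\epsilon_2K)$ with respect to $\epsilon_1,\epsilon_2$. With $\kappa=\mathbf k\cdot\mathbf A$, the arguments of $\Psi$ change as
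$$
\mu\to\mu+\epsilon_1\omega-\tfrac12\epsilon_1^2k^2,\qquad Y\to Y+\epsilon_2\omega-\epsilon_1\kappa-\epsilon_1\epsilon_2k^2,\qquad Z\to Z+\epsilon_2\kappa+\tfrac12\epsilon_2^2k^2 .
$$
Therefore $\mathsf M=\mathsf M_0(\omega,\kappa)-k^2\,\mathsf N$, where
$$
\begin{aligned}
(\mathsf M_0)_{11}&=\Psi_{\mu\mu}\,\omega^2-2\Psi_{\mu Y}\,\omega\kappa+\Psi_{YY}\,\kappa^2,\\
(\mathsf M_0)_{12}&=\Psi_{\mu Y}\,\omega^2+(\Psi_{\mu Z}-\Psi_{YY})\,\omega\kappa-\Psi_{YZ}\,\kappa^2,\\
(\mathsf M_0)_{22}&=\Psi_{YY}\,\omega^2+2\Psi_{YZ}\,\omega\kappa+\Psi_{ZZ}\,\kappa^2,
\end{aligned}
\qquad
\mathsf N=\begin{pmatrix}\rho&s\\ s&s\nu\end{pmatrix}.\tag{33}
$$
Thus
$$
\Sigma=\{\omega=\nu\kappa\}\cup\{\det\mathsf M=0\}.
$$

We have $\det\mathsf N=s\nu\rho_s$. Also, at $\mathbf w=0$ the matrix $\mathsf H=\mathsf M_0(1,0)$ is the Hessian of $p(\mu,T,0)$. By stability, $\mathsf N$ and $\mathsf H$ are positive definite near $\sigma_0$.

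The vortex plane is the only hyperplane contained in $\Sigma$. Indeed, every hyperplane contains a nonzero covector with $\omega=0$, and on such covectors $\mathsf M$ is negative definite when $A$ is small.

**Step 2: the consequence of covariance.** Suppose first that $\mu\ne0$ at $\sigma_0$. The metric $h=-c^2dt^2+d\mathbf r^2$ on $\Pi$ is then nondegenerate, although $c^2=-2\mu$ may for now have either sign.

Let $\sigma$ be near $\sigma_0$, with $\mathbf w\ne0$. There is an isometry $\Lambda$ of $\Pi(\sigma)$, near the identity, that takes $U_n$ to a multiple of $\partial_t$. Extend it to a Lorentz transformation that fixes the normal to $\Pi(\sigma)$.

By (28) and the uniqueness of the vortex plane, $\Lambda\sigma$ is at rest. Its set $\Sigma$ therefore consists of the plane $\omega=0$ and two cones $k^2=\omega^2/c_i^2$, which may coincide. We write the cones as
$$
k^2-\omega^2/c^2=(c_i^{-2}-c^{-2})\,\omega^2 .
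$$
The left side is invariant under $\Lambda$, while $\omega$ is carried to a multiple of $\omega-\mathbf w\cdot\mathbf k=\omega-\nu\kappa$. So there are constants $\chi_1,\chi_2$, depending on $\sigma$, such that every covector of $\Sigma(\sigma)$ off the vortex plane satisfies
$$
k^2-\omega^2/c^2=\chi_i\,(\omega-\nu\kappa)^2\qquad\text{for }i=1\text{ or }2 .\tag{34}
$$

**Step 3: from eigenvalues to the matrix.** Define the real symmetric matrix
$$
\mathsf S(\omega,\kappa)=\mathsf N^{-1/2}\,\mathsf M_0\,\mathsf N^{-1/2}-(\omega^2/c^2)\,\mathbb 1 .
$$
Then $\det\mathsf M=0$ says that $k^2-\omega^2/c^2$ is an eigenvalue of $\mathsf S$.

Set $\omega=1$ and let $\kappa$ range over a small interval about zero. Since $\mathsf H>0$, both eigenvalues of $\mathsf N^{-1/2}\mathsf M_0\mathsf N^{-1/2}$ exceed $\kappa^2/A^2$ there. Because $d\ge2$, each of them equals $k^2$ for some vector $\mathbf k$ with $\mathbf k\cdot\mathbf A=\kappa$. The resulting covector lies in $\Sigma(\sigma)$ and off the vortex plane.

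By (34), each eigenvalue of $\mathsf S$ is therefore $\chi_1(1-\nu\kappa)^2$ or $\chi_2(1-\nu\kappa)^2$. By continuity, the choice does not vary along the interval. Hence
$$
\operatorname{tr}\mathsf S^2=\text{const}\cdot(\omega-\nu\kappa)^4
$$
on that interval. Both sides are homogeneous polynomials, so this holds for all $(\omega,\kappa)$.

Now $\operatorname{tr}\mathsf S^2$ is the sum of the squares of the entries of $\mathsf S$. Each entry is thus a quadratic form bounded by a multiple of $(\omega-\nu\kappa)^2$, and so is itself such a multiple. We conclude that
$$
\mathsf M_0=\frac{\omega^2}{c^2}\,\mathsf N+(\omega-\nu\kappa)^2\,\mathsf B\tag{35}
$$
for a symmetric matrix $\mathsf B$ that depends only on the state.

**Step 4: integration.** Compare (35) with (33), and abbreviate $m=\Psi_{\mu Y}$. The coefficients of $\omega\kappa$ in the $11$ entry, of $\omega^2$ in the $12$ entry, and of $\omega\kappa$ in the $22$ entry give
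$$
\mathsf B_{11}=m/\nu,\qquad\mathsf B_{12}=m-s/c^2,\qquad\mathsf B_{22}=-\Psi_{YZ}/\nu .
$$
The remaining coefficients then give
$$
\begin{gathered}
\Psi_{\mu\mu}=\frac{\rho}{c^2}+\frac m\nu,\qquad\Psi_{YY}=\nu m,\qquad\Psi_{\mu Z}=\nu\Big(\frac{2s}{c^2}-m\Big),\\
\Psi_{YZ}=\nu^2\Big(\frac s{c^2}-m\Big),\qquad\Psi_{ZZ}=-\nu\,\Psi_{YZ}.
\end{gathered}\tag{36}
$$
These relations extend to $\mathbf w=0$ by continuity.

Let $e=(1,-1/\nu)^{\mathsf T}$. By (36), $e^{\mathsf T}\mathsf He=\rho/c^2$. Positivity of $\mathsf H$ therefore forces $c^2>0$, so $\mu>0$ is impossible. This also excludes $\mu=0$ at $\sigma_0$, since the argument would then apply to nearby stable states of rest with $\mu>0$.

By (32), $\rho=\Psi_\mu$, $s=\Psi_Y$ and $s\nu=-\Psi_Z$. Differentiating these and using (36), we find that $m$ cancels from two combinations:
$$
d\nu=-\frac{\nu}{c^2}\,(2\,d\mu+\nu\,dY),\qquad d\rho-\frac{ds}{\nu}=\frac{\rho\,d\mu+s\nu\,dZ}{c^2}.\tag{37}
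$$
Since $dc^2=-2\,d\mu$, the first relation says that $d(c^2/\nu)=dY$. With $\rho_s=\rho-s/\nu$, the second then gives
$$
d(c^2\rho_s)=-2\rho\,d\mu+c^2\Big(d\rho-\frac{ds}\nu\Big)-s\,dY=-\rho\,d\mu-s\,dY+s\nu\,dZ=-dp .
$$
Absorb the two constants of integration in $T$ and $p$. Since $sY=Ts+\rho_nw^2$, we obtain
$$
\rho_n\,(c^2-w^2)=Ts,\qquad p=-c^2\rho_s .\tag{38}
$$

By (4), the first equation reads $2(c^2-w^2)\,\partial p/\partial w^2=T\,\partial p/\partial T$. Its solutions are $p=\mathcal P(c,\tau)$, with $\tau$ as in (17). For these, $\rho_s=-c^{-1}\,\partial\mathcal P/\partial c$. The second equation becomes $\mathcal P=c\,\partial\mathcal P/\partial c$, so $\mathcal P=cF(\tau)$. This completes the proof of Theorem 2. ∎

If $p$ is real analytic, (38) holds throughout its connected domain. Taken together, Theorems 1 and 2 show that, near a stable state of rest, three properties of a two-fluid model are equivalent:

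- it has a linearized realization, local or not;
- its equation of state is (17), up to additive constants in $p$ and $T$;
- its nonlinear equations are invariant under the field-dependent Poincaré transformations of Theorem 1.

## VII. Transforming Explicit Solutions

We illustrate Theorem 1 with two rotational flows. In both, $\tau$ is constant.

### A. Uniform superflow

Take $\theta=\frac12c^2t$ with $c$ constant. The hypersurface is flat, so (24) holds. Equations (21) are the relativistic Euler equations with light speed $c$. Every solution of those equations therefore gives an exact solution of the Galilean system (5).

For instance, the shear flow
$$
\mathbf v_n=f(y)\,\hat{\mathbf x},\qquad T=\tau\sqrt{c^2-f^2}\tag{39}
$$
is a solution for any profile with $|f|<c$. Apply the antiboost with $\mathbf b=b\,\hat{\mathbf y}$, and put $q=b^2c^2/4<1$. Then $J=1-q$ and $\gamma=1+q$, and (18) gives
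$$
\tilde{\mathbf v}_s=-\frac{bc^2}{2(1-q)}\,\hat{\mathbf y},\qquad\tilde{\mathbf v}_n=\frac{f\,\hat{\mathbf x}+\frac12bc^2\,\hat{\mathbf y}}{1+q},\qquad\tilde T=\frac{\tau\sqrt{c^2-f^2}}{1+q}.\tag{40}
$$
Here $f$ is evaluated at $y=[(1+q)\tilde y-\frac12bc^2\tilde t\,]/(1-q)$. The superfluid now streams through the shear layer, with transverse counterflow $\tilde w^y=bc^2/(1-q^2)$. No Galileo transformation can produce this, since boosts leave $\mathbf w$ unchanged.

### B. Nonuniform superflow

Let $d=3$, and choose $\tau>0$ with $F<0<F'$. Put $\zeta=\sqrt{-F/(\tau F')}$. For arbitrary functions $\varphi(x)$ and $f(z)$ and a constant $c_0>0$, set
$$
\begin{gathered}
\theta=\tfrac12c_0^2\,t+\varphi(x),\qquad c^2=c_0^2+\varphi_x^2,\qquad\Gamma=\frac1{c_0}\Big(\sqrt{1+\zeta^2+f^2}-\frac{\zeta\varphi_x}{c}\Big),\\
\mathbf v_n=\frac1\Gamma\Big(\frac{\zeta c_0}{c},\;f,\;0\Big),\qquad T=\frac\tau\Gamma .
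\end{gathered}\tag{41}
$$
One checks that $\Gamma>0$ and that $\Gamma U_n$ has norm $-1$, so $u=\Gamma U_n$.

By (20) and the choice of $\zeta$, the fluxes in the $x$ direction are
$$
j^x=\tau F'\zeta\sqrt{1+\zeta^2+f^2},\qquad sv_n^x=F'\zeta c_0,\qquad\mathcal T^{xx}=\mathcal T^{xz}=0,\qquad\mathcal T^{xy}=\tau F'\zeta c_0f .
$$
None of them depends on $x$. The only nonzero flux in the $z$ direction is $\mathcal T^{zz}=cF$, which does not depend on $z$. No density or flux depends on $t$ or $y$. Hence (41) is a steady solution of (5). Its hypersurface is curved where $\varphi_{xx}\ne0$, and its flow is rotational where $f_z\neq0$, since $\pi_y=\tau f$.

Now apply the antiboost with $\mathbf b=b\,\hat{\mathbf z}$. The Jacobian $J=1-\frac14b^2c_0^2$ is constant. For $J\ne0$, the implicit equations (14b) can be solved globally:
$$
\tilde\theta=\frac{\frac12c_0^2\,(\tilde t-b\tilde z)+\varphi(\tilde x)}{J},\qquad x=\tilde x,\qquad z=\tilde z-b\,\tilde\theta .\tag{42}
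$$
With $E=\frac12c_0^2+v_n^x\varphi_x$, the remaining fields are
$$
\tilde{\mathbf v}_n=\frac{\mathbf v_n+bE\,\hat{\mathbf z}}{1+\frac12b^2E},\qquad\tilde T=\frac{T}{1+\frac12b^2E},\tag{43}
$$
where the right sides are evaluated at the point $(x,z)$ given by (42). The flat, steady vortex layers $z=\text{const}$ of (41) have become traveling layers, corrugated by the arbitrary profile $\varphi$.
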